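\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\BI}{\mathbf{i}}
\newcommand{\Bk}{\mathbf{k}}
\newcommand{\Bq}{\mathbf{q}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BS}{\mathbf{S}}
\newcommand{\BV}{\mathbf{V}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\SA}{\mathsf{A}}
\newcommand{\SB}{\mathsf{B}}
\newcommand{\SC}{\mathsf{C}}
\newcommand{\Wr}{\mathrm{Wr}}
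\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\title[Baxter operators of finite order]{Baxter operators of finite order and the spectrum of elliptic transfer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the joint spectrum of the transfer matrices of the elliptic quantum group of $\mathfrak{sl}_N$ on a tensor product of vector representations, with arbitrary inhomogeneities. The eigenvalues are exactly the coefficients of the Baxter equations of $N$-dimensional spaces of theta functions with a prescribed Wronskian. We also prove that the formal $Q$-operator of Felder and Zhang and its analogues for $\mathfrak{sl}_N$ are rational: a single polynomial in the transfer matrices turns them into commuting difference operators of finite order.
\end{abstract}
\maketitle

\section{Introduction}

Baxter \cite{Ba} reduced the eigenvalue problem of the eight-vertex model to the scalar difference equation
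\[
f(z)q(z)=\phi(z)q(z+\hbar)+\phi(z+\hbar)q(z-\hbar).
\]
Here $\phi$ is a given theta function, $f$ is the eigenvalue of the transfer matrix, and $q$ is an unknown product of theta functions, whose zeros are the Bethe roots. For such an equation to describe a spectrum, two things are needed. One has to show that every eigenvalue admits a function $q$, and one has to decide which solutions come from eigenvalues.

For quantum affine algebras the first point was settled by Frenkel and Hernandez \cite{FH}. Following \cite{BLZ}, they obtained $q$ as an eigenvalue of a $Q$-operator, the trace over an infinite-dimensional representation. For vector representations of the Yangian of $\mathfrak{gl}_N$, both points were settled by Mukhin, Tarasov and Varchenko \cite{MTV}, see also \cite{CLV}: eigenvalues correspond to spaces of quasi-exponentials with a given Wronskian.

For elliptic quantum groups the transfer matrices are difference operators in a dynamical variable. Felder and Zhang \cite{FZ} constructed a $Q$-operator for $\mathfrak{sl}_2$ as the trace over an asymptotic representation. Their main theorem on it \cite[Theorem 5.6]{FZ} gives its functional relations and, for the homogeneous chain, its double quasi-periodicity. Zhang \cite{Z} extended asymptotic representations and their relations to $\mathfrak{sl}_N$. These $Q$-operators are formal sums of infinitely many shifts, and cannot be applied to an eigenfunction as they stand. Convergence was left open already for two sites, and the Bethe equations were derived conditionally \cite[Remarks 5.8--5.9]{FZ}.

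Our purpose is to remove these restrictions and to settle both points in the elliptic case. We allow every $N\geq2$, every length $L=Nn$, all inhomogeneities $a_1,\dots,a_L$, and every $\hbar$ of infinite order on the elliptic curve. Put $\phi(z)=\prod_l\theta(z+a_l)$. The first result, Theorem \ref{thm: spectrum}, says that $f_1,\dots,f_{N-1}$ are the eigenvalues of the fundamental transfer matrices on some meromorphic function if and only if the equation
\begin{equation}\label{equ: Baxter}
\sum_{k=0}^N(-1)^kf_k(z)\,q(z+(1-k)\hbar)=0,\qquad f_0(z)=\phi(z),\quad f_N(z)=\phi(z+\hbar),
\end{equation}
has an $N$-dimensional space of entire quasi-periodic solutions whose Wronskian is $\phi$ up to an exponential. The second result, Theorem \ref{thm: Q}, strengthens \cite[Theorem 5.6]{FZ}. After multiplication by one polynomial in the transfer matrices, independent of the spin and spectral parameters, the formal $Q$-operators become \emph{finite} sums of shifts. They then act on meromorphic functions with no question of convergence, and they are quasi-periodic for arbitrary inhomogeneities.

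Let us place this among earlier works. Bethe eigenfunctions were constructed in \cite{FV1,HSY}, and \cite{FTV} has a completeness result for discrete $\mathfrak{sl}_2$ models at generic parameters. Wronskian solutions of the elliptic fusion relations go back to \cite{KLWZ}, and pairs of entire solutions are the starting point of \cite{BM}. Thompson and Varchenko \cite{TV} relate Bethe eigenfunctions of the elliptic $\mathfrak{sl}_2$ Gaudin model to pairs of theta-polynomials. Koroteev \cite{Kor} relates non-degenerate solutions of the elliptic Bethe equations to difference opers. Theorem \ref{thm: spectrum} differs from these in treating arbitrary eigenfunctions and all degenerate solutions. For the XYZ chain, which is a different spectral problem, a similar criterion has been conjectured, and a proof announced, in \cite{JLMT}.

Section \ref{s-pre} sets up the transfer matrices and their fusion relation. In Section \ref{s-Baxter} we solve Equation \eqref{equ: Baxter} by means of vector bundles on the elliptic curve. Section \ref{s-Bethe} constructs eigenfunctions and determines the spectrum. The $Q$-operators are the subject of Section \ref{s-Q}, and Section \ref{s-further} lists what remains open.

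\section{The elliptic quantum group and its transfer matrices}\label{s-pre}

\subsection{Theta functions.}
Let $\mathrm{Im}(\tau)>0$, $\Lambda=\BZ+\BZ\tau$ and $\BI=\sqrt{-1}$. The odd Jacobi theta function $\theta$ is entire, its zeros are simple and form the set $\Lambda$, and
\[
\theta(z+1)=-\theta(z),\qquad\theta(z+\tau)=-e^{-\pi\BI\tau-2\pi\BI z}\theta(z).
\]
As in \cite{FZ,Z}, we fix $\hbar\in\BC\setminus(\mathbb Q+\mathbb Q\tau)$. Thus a meromorphic function with periods $1,\tau,\hbar$ is constant.

An entire function has \emph{order $r$ and norm $\sigma$} if it transforms under $\Lambda$ like a product $\prod_{b=1}^r\theta(z-\xi_b)$ with $\sum\xi_b=\sigma$. Such a function is zero if it vanishes at $r$ points that are distinct modulo $\Lambda$ and whose sum is not in $\sigma+\Lambda$. Evaluating at $x=0,\hbar$, one obtains in this way the classical identity
\begin{multline}\label{equ: three}
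\theta(u+\hbar)\theta(y)\theta(x)\theta(x+u+y-\hbar)=\theta(u)\theta(y-\hbar)\theta(x-\hbar)\theta(x+u+y)\\
+\theta(u+y)\theta(\hbar)\theta(x+u)\theta(x+y-\hbar).
\end{multline}
A \emph{theta-polynomial of degree $r$} is a function $Ce^{cz}\prod_{b=1}^r\theta(z-\xi_b)$ with $C\neq0$. Equivalently, it is a non-zero entire function $q$ such that $q(z+1)/q(z)$ and $e^{2\pi\BI rz}q(z+\tau)/q(z)$ are constants, called its \emph{multipliers}.

Fix $N\geq2$, $n\geq1$, $L=Nn$ and $a=(a_1,\dots,a_L)\in\BC^L$. Set $z_l=-a_l$ and $\phi(z)=\prod_l\theta(z-z_l)$. A meromorphic function $f$ has \emph{type $m$} if $f/\phi$ has period $1$ and is multiplied by $e^{-2\pi\BI mn\hbar}$ under $z\mapsto z+\tau$.

\subsection{Transfer matrices.}
Let $V=\BC^N$ have basis $v_i$ of weight $\epsilon_i$, the $i$th unit vector. For $\lambda\in\BC^N$ write $\lambda_{ij}=\lambda_i-\lambda_j$ and $|\lambda|=\sum\lambda_i$. Let $\BM$ be the field of meromorphic functions of $\lambda$ that depend only on the $\lambda_{ij}$. For $\beta\in\BC^N$ put $T_\beta g(\lambda)=g(\lambda+\hbar\beta)$. We use Felder's $R$-matrix as in \cite{FV2,Z}, multiplied by $\theta(u+\hbar)$:
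\begin{multline*}
R(u;\lambda)=\theta(u+\hbar)\sum_iE_{ii}\otimes E_{ii}\\
+\sum_{i\neq j}\left(\frac{\theta(u)\theta(\lambda_{ij}-\hbar)}{\theta(\lambda_{ij})}E_{ii}\otimes E_{jj}+\frac{\theta(u+\lambda_{ij})\theta(\hbar)}{\theta(\lambda_{ij})}E_{ij}\otimes E_{ji}\right).
\end{multline*}
If $h^{(l)}$ denotes the weight in the $l$th tensor factor, then
\begin{multline}\label{equ: YBE}
R^{12}(z-w;\lambda+\hbar h^{(3)})R^{13}(z;\lambda)R^{23}(w;\lambda+\hbar h^{(1)})\\
=R^{23}(w;\lambda)R^{13}(z;\lambda+\hbar h^{(2)})R^{12}(z-w;\lambda).
\end{multline}
We have $R(0;\lambda)=\theta(\hbar)P$, where $P$ is the flip. The kernel of $R(-\hbar;\lambda)$ and the image of $R(\hbar;\lambda)$ both consist of the symmetric tensors.

Write $h^{(>l)}=\sum_{r>l}h^{(r)}$, and similarly $h^{(<l)}$. The elliptic quantum group acts on $V^{\otimes L}\otimes\BM$ through the entries of the $N\times N$ matrix
\[
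\CL(z)=R^{01}(z+a_1;\lambda+\hbar h^{(>1)})R^{02}(z+a_2;\lambda+\hbar h^{(>2)})\cdots R^{0L}(z+a_L;\lambda)\,T_{h^{(0)}}.
\]
Take $m$ auxiliary copies of $V$ and set $\CL_m(z)=\CL^1(z)\CL^2(z+\hbar)\cdots\CL^m(z+(m-1)\hbar)$. Since $R$ preserves weights, the factors can be regrouped site by site:
\begin{gather}
\CL_m(z)=\CR_m^{[1]}(z+a_1;\lambda+\hbar h^{(>1)})\cdots\CR_m^{[L]}(z+a_L;\lambda)\,T_h,\label{equ: sites}\\
\CR_m(u;\lambda)=R^{1*}(u;\lambda)R^{2*}(u+\hbar;\lambda+\hbar h^{(1)})\cdots R^{m*}(u+(m-1)\hbar;\lambda+\hbar h^{(<m)}).\notag
\end{gather}
In the first line $h$ is the total auxiliary weight and $[l]$ means that $*$ is the $l$th site. In the second line the numbers refer to auxiliary spaces.

Let $\Sym_r\subset V^{\otimes m}$ be the tensors symmetric in the places $r,r+1$. By Equation \eqref{equ: YBE} with $z-w=-\hbar$, the product of the factors $r$ and $r+1$ of $\CR_m$ preserves $\Sym_r\otimes V$. The other factors commute with $P^{r,r+1}$. So $\CR_m$ and $\CL_m$ preserve each $\Sym_r$, and they act on $S^mV=\bigcap\Sym_r$ and on $\wedge^mV=V^{\otimes m}/\sum\Sym_r$. This is the fusion procedure of \cite{JKMO,FV2}.

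A \emph{word} is a sequence $I=(i_1,\dots,i_L)$ in which each of $1,\dots,N$ occurs $n$ times. Words index a basis of the zero weight space of $V^{\otimes L}$. Let $\BV_L$ be the space of families $\psi=(\psi_I)$ with $\psi_I\in\BM$. Let $\BP=\BZ^N/\BZ(1,\dots,1)$, and let $\CD$ be the ring of finite sums $\sum_{\beta\in\BP}F_\beta T_\beta$ with $F_\beta\in\mathrm{End}_{\BM}(\BV_L)$.

\begin{defi}
The \emph{transfer matrices} are the following elements of $\CD$, for $k,m\geq1$:
\[
t_k(z)=\frac{\mathrm{tr}_{\wedge^kV}\,\CL_k(z-(k-1)\hbar)}{\prod_{j=1}^{k-1}\phi(z-j\hbar)},\qquad
s_m(z)=\frac{\mathrm{tr}_{S^mV}\,\CL_m(z)}{\prod_{j=1}^{m-1}\phi(z+j\hbar)}.
\]
We set $t_0=s_0=\phi$, and $s_m=0$ for $m<0$.
\end{defi}

The next lemma is the master theorem for Manin matrices, cf.\ \cite{RST}.

\begin{lem}
For $m\geq1$,
\begin{equation}\label{equ: fusion}
\sum_{k=0}^N(-1)^ks_{m-k}(z)\,t_k(z+(m-1)\hbar)=0.
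\end{equation}
\end{lem}
\begin{proof}
The spaces $S^{m-k}V\otimes\wedge^kV$ are subquotients of $V^{\otimes m}$ on which $\CL_m(z)$ acts. The identity of $V^{\otimes m}$ induces the differentials of the Koszul complex between them. This complex is exact, so the alternating sum of the traces of $\CL_m(z)$ is zero. For $m\geq2$ the $k$th trace is $s_{m-k}(z)t_k(z+(m-1)\hbar)\prod_{j=1}^{m-2}\phi(z+j\hbar)$. For $m=1$ the claim is $s_1=t_1$.
\end{proof}

\subsection{Symmetric powers.}
The entries of $\CR_m$ on $S^mV\otimes V$ factorize \cite{JKMO,H}. We derive the formula in our normalization. For $\Bk\in\BZ_{\geq0}^N$ with $|\Bk|=m$, let $v_{\Bk}\in S^mV$ be the sum of the basis tensors of weight $\Bk$. Put
\[
w_{pq}(u;\lambda,\nu)=\theta(u-\hbar+\nu_q-\lambda_p)\,\frac{\prod_{i\neq p}\theta(\nu_q-\lambda_i)}{\prod_{i\neq q}\theta(\nu_q-\nu_i)}.
\]

\begin{lem}\label{lem: weights}
Let $\Bk'+\epsilon_p=\Bk+\epsilon_q$ and $\nu=\lambda+\hbar(\Bk+\epsilon_q)$. The coefficient of $v_{\Bk'}\otimes v_p$ in $\CR_m(u;\lambda)(v_{\Bk}\otimes v_q)$ is $w_{pq}(u;\lambda,\nu)\prod_{j=1}^{m-1}\theta(u+j\hbar)$.
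\end{lem}
\begin{proof}
For $m=1$ this is the definition of $R$. For $m>1$ use
\[
\CR_m(u;\lambda)=R^{1*}(u;\lambda)\CR_{m-1}(u+\hbar;\lambda+\hbar h^{(1)}),\qquad v_{\Bk}=\sum_{j:\,k_j>0}v_j\otimes v_{\Bk-\epsilon_j}.
\]
Choose $i$ with $k_i'>0$ and take the coefficient of $v_i\otimes v_{\Bk'-\epsilon_i}\otimes v_p$, divided by $\prod_{j=2}^{m-1}\theta(u+j\hbar)$. We must find $\theta(u+\hbar)w_{pq}(u;\lambda,\nu)$. If $i=p$, induction gives $\theta(u+\hbar)w_{pq}(u+\hbar;\lambda+\hbar\epsilon_p,\nu)$, as required. If $i\neq p$, it gives
\[
\frac{\theta(u)\theta(\lambda_{ip}-\hbar)}{\theta(\lambda_{ip})}w_{pq}(u+\hbar;\lambda+\hbar\epsilon_i,\nu)+\frac{\theta(u+\lambda_{ip})\theta(\hbar)}{\theta(\lambda_{ip})}w_{iq}(u+\hbar;\lambda+\hbar\epsilon_p,\nu).
\]
The two terms come from $j=i$ and $j=p$. If $k_j=0$ for one of them, then $j=q$ and that term has the factor $\theta(\nu_q-\lambda_q-\hbar)=0$, so the expression is still correct. Now apply Equation \eqref{equ: three} with $x=\nu_q-\lambda_i$ and $y=\lambda_{ip}$.
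\end{proof}

For words $I,J$ and $\lambda,\mu\in\BC^N$, write $\lambda^l=\lambda+\hbar\sum_{r>l}\epsilon_{i_r}$ and $\mu^l=\mu+\hbar\sum_{r>l}\epsilon_{j_r}$. Set
\[
K_{IJ}(z;\lambda,\mu)=\prod_{l=1}^Lw_{i_lj_l}(z+a_l;\lambda^l,\mu^{l-1}).
\]
By Equation \eqref{equ: sites} and Lemma \ref{lem: weights},
\begin{equation}\label{equ: kernel}
s_m(z)_{IJ}=\sum_{\Bk}K_{IJ}(z;\lambda,\lambda+\hbar\Bk)\,T_{\Bk}.
\end{equation}
The sum is over the $\Bk\in\BZ^N$ with $|\Bk|=m$ for which all $\Bk+\sum_{r>l}(\epsilon_{j_r}-\epsilon_{i_r})$ lie in $\BZ^N_{\geq0}$. This condition reads $k_j\geq b_j$ for all $j$, where the integers $b_j=b_j(I,J)$ lie between $0$ and $n$.

Define invertible operators $\Gamma_j^1,\Gamma_j^\tau$ on $\BV_L$, for $1\leq j\leq N$, by
\begin{gather*}
(\Gamma_j^1\psi)_I(\lambda)=\psi_I(\lambda+\epsilon_j),\qquad(\Gamma_j^\tau\psi)_I(\lambda)=e^{2\pi\BI\gamma_{jI}(\lambda)}\psi_I(\lambda+\tau\epsilon_j),\\
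\gamma_{jI}(\lambda)=L\lambda_j-n|\lambda|+\sum_{l:\,i_l=j}(l\hbar-a_l).
\end{gather*}
A common eigenfunction of these operators is called a \emph{Bloch function}.

\begin{lem}\label{lem: multipliers}
Let $K=K_{IJ}(z;\lambda,\mu)$, $u=z+|\mu|-|\lambda|$ and $c=\hbar L(n+1)/2$. Adding $\epsilon_j$ to $\lambda$ or to $\mu$ multiplies $K$ by $(-1)^L$, and
\begin{align*}
K_{IJ}(z;\lambda+\tau\epsilon_j,\mu)&=(-1)^Le^{-\pi\BI L\tau}e^{2\pi\BI(nu+c-\gamma_{jI}(\lambda))}K,\\
K_{IJ}(z;\lambda,\mu+\tau\epsilon_j)&=(-1)^Le^{\pi\BI(L-2n)\tau}e^{-2\pi\BI(nu+c-\gamma_{jJ}(\mu))}K.
\end{align*}
The operator $s_m(z)$ is entire in $z$, has type $m$, and commutes with the $\Gamma_j^\omega$.
\end{lem}
\begin{proof}
The variable $\lambda_j$ occurs in exactly one theta function at each site $l$, with argument $\mu^{l-1}_{j_l}-\lambda^l_j+\delta_{i_lj}(z+a_l-\hbar)$. Adding $\tau$ to $\mu_j$ multiplies the $l$th factor of $K$ by $-e^{-\pi\BI\tau-2\pi\BI(u+a_l)}$ if $j_l=j$, and by $-\exp(\pi\BI\tau-2\pi\BI(\mu^{l-1}_{j_l}-\mu_j^{l-1}))$ otherwise. The formulas for $K$ follow from
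\[
\sum_l\mu^{l-1}_{j_l}=n|\mu|+c,\qquad\sum_l\mu_j^{l-1}=L\mu_j+\hbar\sum_{j_l=j}l,\qquad\sum_l\lambda_j^l=L\lambda_j+\hbar\sum_{i_l=j}(l-1).
\]
Adding $\tau\epsilon_j$ to both $\lambda$ and $\mu$ therefore multiplies $K$ by $e^{2\pi\BI(\gamma_{jJ}(\mu)-\gamma_{jI}(\lambda))}$, which is the commutation with $\Gamma_j^\tau$. The type is read from $\sum_l(\mu_{j_l}^{l-1}-\lambda^l_{i_l}-\hbar)=n(|\mu|-|\lambda|)$.
\end{proof}

\subsection{Exterior powers.}
Let $\Theta$ be the finite-dimensional space of tuples $f=(f_1,\dots,f_{N-1})$ of entire functions, with $f_k$ of type $k$. Complete such a tuple by $f_0,f_N$ as in Equation \eqref{equ: Baxter}. Set $g_0=\phi$ and $g_m=0$ for $m<0$, and define meromorphic functions $g_m$ for $m\geq1$ by
\begin{equation}\label{equ: scalar fusion}
\sum_{k=0}^N(-1)^kg_{m-k}(z)f_k(z+(m-1)\hbar)=0.
\end{equation}
We say that $f$ satisfies the \emph{fusion condition} if all the $g_m$ are entire. We call $a$ \emph{separated} if $a_l-a_m+r\hbar\notin\Lambda$ for $l\neq m$ and all integers $r$ with $|r|<N$. The interpolation in (iii) below is familiar from separation of variables \cite{MN}.

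\begin{prop}\label{prop: transfer}
\begin{itemize}
\item[(i)] $t_k(z)$ has type $k$, is entire in $(z,a)$, and commutes with the $\Gamma_j^\omega$.
\item[(ii)] $t_k(z)=\sum_AC_A(z)T_{\epsilon_A}$, where $A$ runs over the $k$-subsets of $\{1,\dots,N\}$ and $\epsilon_A=\sum_{i\in A}\epsilon_i$. The matrix $C_A(z)$ is invertible over $\BM$ if $\phi(z)\phi(z+\hbar)\neq0$. Moreover $t_N(z)=\phi(z+\hbar)$.
\item[(iii)] If $a$ is separated, then $t_k(z)$ is a polynomial in $t_1(z_1),\dots,t_1(z_L)$. If $f\in\Theta$ satisfies the fusion condition, then $f_k(z)$ is the same polynomial in the $f_1(z_l)$.
\item[(iv)] All the $t_k(z)$ and $s_m(z')$ commute with each other.
\end{itemize}
\end{prop}
\begin{proof}
(i) The type and the commutation follow by induction on $k$ from Equation \eqref{equ: fusion} and Lemma \ref{lem: multipliers}. Suppose that the $r$th factor of $\CR_k$ has spectral argument $0$, where $r<k$. The product of the factors $r$ and $r+1$ is then $\theta(\hbar)P^{r*}R^{r+1,*}(\hbar;\cdot)$, whose image lies in $\Sym_r\otimes V$. So $\CR_k$ is zero on $\wedge^kV\otimes V$. The numerator of $t_k(z)$ thus vanishes on the hyperplanes $z+a_l=j\hbar$ for $1\leq j<k$, and by quasi-periodicity on their $\Lambda$-translates. These hyperplanes in the $(z,a)$-space are distinct, so the quotient is entire.

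(ii) Suppose that $(C_A)_{IJ}\neq0$ and that $l$ is the last place where $I$ and $J$ differ. Then $\epsilon_A+\epsilon_{j_l}-\epsilon_{i_l}$ is a weight of $\wedge^kV$, so $i_l\in A$ and $j_l\notin A$. Hence $C_A$ is triangular for a suitable order on words. To compute the diagonal entry of $\CR_k$ at $(\wedge_{j\in A}v_j)\otimes v_q$, place $v_q$ last in the wedge if $q\in A$. Only diagonal entries of $R$ then contribute, and we get
\[
C_A(z)_{II}=\prod_{l:\,i_l\in A}\theta(z+a_l+\hbar)\prod_{l:\,i_l\notin A}\theta(z+a_l)\ \prod_{l=1}^L\ \prod_{j\in A\setminus\{i_l\}}\frac{\theta(\lambda^l_{i_lj}+\hbar)}{\theta(\lambda^l_{i_lj})}.
\]
For $k=N$ the matrix is diagonal. The double product is then $\prod_l\delta(\lambda^{l-1})/\delta(\lambda^l)=1$, where $\delta(\lambda)=\prod_{i<j}\theta(\lambda_{ij})$.

(iii) Since $kn\hbar\notin\Lambda$, an entire function of type $k\geq1$ is determined linearly by its values at $z_1,\dots,z_L$. This settles $t_1=s_1$. Let $2\leq k<N$, and take $m=k$ and $z=z_l-(k-1)\hbar$ in Equation \eqref{equ: fusion}. The term $s_k(z)\phi(z_l)$ vanishes and $\phi(z)\neq0$. So $t_k(z_l)$ is expressed through the $t_j,s_j$ with $j<k$. Interpolation gives $t_k$, and Equation \eqref{equ: fusion} then gives $s_k$. The same steps apply to $f_k$ and $g_k$.

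(iv) The $t_1(z)$ commute \cite[\S2]{FV2}. By (iii) so do the $t_k(z)$ for separated $a$, and by (i) for all $a$. The $s_m$ are expressed through them by Equation \eqref{equ: fusion}.
\end{proof}

\section{The fusion condition and Baxter's equation}\label{s-Baxter}

We show that the fusion condition forces Equation \eqref{equ: Baxter} to have a full set of theta function solutions. Write $\Wr(q_1,\dots,q_k)(z)=\det(q_i(z-(j-1)\hbar))_{i,j=1}^k$.

\begin{defi}\label{def: admissible}
An $N$-dimensional space $U$ of entire functions is \emph{admissible} if:
\begin{itemize}
\item[(U1)] it is stable under $q(z)\mapsto q(z+1)$ and $q(z)\mapsto e^{2\pi\BI nz}q(z+\tau)$;
\item[(U2)] the Wronskian $W$ of a basis is $Ce^{\kappa z}\phi(z)$, with $C\neq0$ and $e^{\kappa\hbar}=1$.
\end{itemize}
\end{defi}

Given (U1), condition (U2) holds as soon as $W/\phi$ is non-zero and $\hbar$-periodic. Indeed, the logarithmic derivative of $W/\phi$ then has periods $1,\tau,\hbar$.

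Let the column vector $\Bq$ be a basis of an admissible space $U$. By Cramer's rule, $U$ solves exactly one equation of the form \eqref{equ: Baxter}, namely the one with
\begin{equation}\label{equ: minors}
f_k(z)=\frac{\phi(z)}{W(z)}\det\bigl(\Bq(z+(1-j)\hbar)\bigr)_{0\leq j\leq N,\ j\neq k}.
\end{equation}
By (U1)--(U2), these functions define an element $f^U$ of $\Theta$.

The following lemma is a difference analogue of Picard's theorem on differential equations with elliptic coefficients. The observation that translation invariance forces degree zero is also used in \cite[\S0.4]{Kor}.

\begin{lem}\label{lem: Picard}
Let $\CV$ be a holomorphic vector bundle on $\BC$ with commuting lifts $\SA,\SB,\SC$ of the translations by $1,\tau,\hbar$. Then $\CV$ has a global frame of $\SC$-invariant sections whose $\BC$-span is stable under $\SA$ and $\SB$.
\end{lem}
\begin{proof}
Through $\SA$ and $\SB$ the bundle descends to $\BC/\Lambda$, where $\SC$ identifies it with its translate by $\hbar$. By the Krull--Schmidt theorem, translation by some $m\hbar$ with $m>0$ fixes the isomorphism class of each indecomposable summand. If such a summand has degree $d$, its determinant shows that $dm\hbar\in\Lambda$. So $d=0$.

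By Atiyah's classification \cite{At}, an indecomposable bundle of degree zero is given by constant factors of automorphy: the identity for the period $1$ and a Jordan block for $\tau$. The eigenvalue of the block can be multiplied by any power of $e^{2\pi\BI\tau}$. Hence $\CV$ has a frame $\Phi$ with $\SA\Phi=\Phi$ and $\SB\Phi=\Phi M$, where $M$ is a constant matrix whose eigenvalues have moduli in $(|e^{2\pi\BI\tau}|,1]$.

Write $\SC\Phi=\Phi G(z)$. Commutativity gives $G(z+1)=G(z)$ and $MG(z+\tau)=G(z)M$. The Fourier coefficients of $G$ satisfy $e^{2\pi\BI r\tau}MG_r=G_rM$, so $G_r=0$ for $r\neq0$. Thus $G$ is constant and commutes with $M$. Choose $\log G$ to be a polynomial in $G$. The frame $\Phi\exp(-z\hbar^{-1}\log G)$ has the required properties.
\end{proof}

\begin{prop}\label{prop: fusion}
An element $f\in\Theta$ satisfies the fusion condition if and only if $f=f^U$ for an admissible space $U$.
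\end{prop}
\begin{proof}
If $f=f^U$, then the entire functions
\[
\frac{\phi(z)}{W(z)}\det\bigl(\Bq(z+m\hbar),\Bq(z-\hbar),\dots,\Bq(z-(N-1)\hbar)\bigr),\qquad m>-N,
\]
satisfy Equation \eqref{equ: scalar fusion} and its initial conditions. So they are the $g_m$.

Conversely, assume the fusion condition. In terms of the column vector $Y(z)=(q(z-j\hbar))_{j=0}^{N-1}$, Equation \eqref{equ: Baxter} reads $Y(z+\hbar)=C(z)Y(z)$. Here $C(z)$ has first row $((-1)^{k-1}f_k(z)/\phi(z))_{k=1}^N$, ones just below the diagonal, and zeros elsewhere. We have $\det C(z)=\phi(z+\hbar)/\phi(z)$. On germs of meromorphic vectors define
\begin{gather*}
\SA Y(z)=Y(z+1),\qquad\SC Y(z)=C(z)^{-1}Y(z+\hbar),\\
\SB Y(z)=\mathrm{diag}(e^{2\pi\BI n(z-j\hbar)})_{j=0}^{N-1}\,Y(z+\tau).
\end{gather*}
These operators commute, because $f_k$ has type $k$.

Let $\CO$ be the sheaf of holomorphic functions and let $z_0\in\BC$. The set $z_0+\hbar\BZ$ contains only finitely many zeros of $\phi$. So the module
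\[
\CV_{z_0}=\SC^{-m}(\CO^N_{z_0-m\hbar})=C(z-\hbar)C(z-2\hbar)\cdots C(z-m\hbar)\,\CO^N_{z_0}
\]
is independent of $m$ for $m$ large. The family of the $\CV_{z_0}$ is preserved by $\SA,\SB,\SC$.

We claim that $\CV_{z_0}\subseteq\CO^N_{z_0}$. Consider the entire vectors
\[
Y_m(z)=\bigl(g_{m-j}(z-m\hbar)\bigr)_{j=0}^{N-1},\qquad m\geq0.
\]
Equation \eqref{equ: scalar fusion} says that $\SC^{-1}Y_m=Y_{m+1}$. The matrix $(Y_0,\dots,Y_{N-1})$ is triangular with diagonal entries $\phi(z-j\hbar)$. Its columns therefore form a basis of $\CO^N_{z_0-m\hbar}$ for large $m$. So $\CV_{z_0}$ is generated by $Y_m,\dots,Y_{m+N-1}$, which proves the claim.

The matrix defining $\CV_{z_0}$ has determinant $\phi(z)/\phi(z-m\hbar)$. Hence $\CV_{z_0}=\CO^N_{z_0}$ unless $\phi(z_0)=0$, and the $\CV_{z_0}$ are the stalks of a locally free subsheaf of $\CO^N$ of rank $N$. Lemma \ref{lem: Picard} provides $N$ entire solutions of $Y(z+\hbar)=C(z)Y(z)$ with non-zero determinant $W$. Their first components span a space of solutions of Equation \eqref{equ: Baxter} that satisfies (U1). By the formula for $\det C$, the function $W/\phi$ is $\hbar$-periodic, so (U2) holds too.
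\end{proof}

We recall how Bethe roots arise from an admissible space $U$, as in \cite{KLWZ}. The two operators in (U1) commute, so $U$ has a basis $q_1,\dots,q_N$ in which both are upper triangular. Set $Q_0=1$ and $Q_k=\Wr(q_1,\dots,q_k)$. Since $Q_N\neq0$, the $q_i$ are independent over the field of $\hbar$-periodic functions. So each $Q_k$ is non-zero, and it is a theta-polynomial of degree $kn$. Factorizing the difference operator along this flag of solutions gives, for $f=f^U$,
\begin{equation}\label{equ: tableau}
f_k(z)=\phi(z)\sum_{N\geq r_1>\dots>r_k\geq1}\ \prod_{j=1}^kX_{r_j}(z-(j-1)\hbar),\quad X_r(z)=\frac{Q_r(z+\hbar)Q_{r-1}(z-\hbar)}{Q_r(z)Q_{r-1}(z)}.
\end{equation}
For $k<N$ and $\widetilde Q_k=\Wr(q_1,\dots,q_{k-1},q_{k+1})$, Jacobi's identity reads
\[
Q_k(z)\widetilde Q_k(z-\hbar)-Q_k(z-\hbar)\widetilde Q_k(z)=Q_{k-1}(z-\hbar)Q_{k+1}(z).
\]
Evaluating it at a zero $\xi$ of $Q_k$ and at $\xi+\hbar$ gives the Bethe equations
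\begin{equation}\label{equ: BAE}
Q_{k-1}(\xi-\hbar)Q_k(\xi+\hbar)Q_{k+1}(\xi)+Q_{k-1}(\xi)Q_k(\xi-\hbar)Q_{k+1}(\xi+\hbar)=0.
\end{equation}

\section{Bethe eigenfunctions and the spectrum}\label{s-Bethe}

We now attach an eigenfunction to every admissible space. This is done by the Bethe ansatz for a dense set of spaces, with $a$ allowed to vary, and by a compactness argument for the others.

\subsection{Weight functions.}
For $1\leq k\leq N$ take variables $\xi^k=(\xi^k_1,\dots,\xi^k_{kn})$, with $\xi^N=(z_1,\dots,z_L)$. A \emph{filling} of a word $I$ is a choice, for each $k<N$, of a bijection $l\mapsto u_l^k$ from $\{l:i_l\leq k\}$ to the variables in $\xi^k$. We always put $u_l^N=z_l$. Define
\begin{gather*}
\Omega_I=\sum_{\text{fillings}}\ \prod_{l=1}^L\prod_{k=i_l}^{N-1}\theta(u_l^k-u_l^{k+1}+\lambda^l_{k+1,i_l})\prod_{l<m}S_{lm},\\
S_{lm}=\prod_{k=1}^{N-1}\frac{\theta(u_m^k-u_l^{k+1}+\hbar)\,\theta(u_l^k-u_m^{k+1})}{\theta(u_m^k-u_l^k+\hbar)\,\theta(u_l^k-u_m^k)},
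\end{gather*}
where any theta function containing an undefined variable is omitted. Up to normalization, these are the elliptic weight functions of \cite{RTV,Kon}. The family $\Omega=(\Omega_I)$ is entire in $\lambda$. We check the known exchange relation in the present conventions.

\begin{lem}\label{lem: exchange}
Let $\Omega'$ be obtained from $\Omega$ by exchanging $z_l$ and $z_{l+1}$. Then
\[
\theta(z_l-z_{l+1}+\hbar)\,\Omega=R^{l,l+1}(z_l-z_{l+1};\lambda+\hbar h^{(>l+1)})P^{l,l+1}\,\Omega'.
\]
\end{lem}
\begin{proof}
Fix the letters and variables outside the places $l,l+1$. The product of the factors involving the other places does not depend on how the remaining letters and variables are distributed between $l$ and $l+1$. So it suffices to treat two places, with letters $i,j$, and to write $\lambda$ for $\lambda^{l+1}$. For $k\geq\max(i,j)$, let $F_{ij}^k(X,Y)$ be the two-place sum with $N$ replaced by $k$, where $X,Y$ are the variables of level $k$. We prove by induction on $k$ that
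\[
\Delta^k(X,Y)=\theta(X-Y+\hbar)F^k(X,Y)-R(X-Y;\lambda)PF^k(Y,X)
\]
vanishes. If $i=j=k$, then $F^k_{ii}=1$ and this is clear. If $i<j=k$, let $\xi$ be the variable of level $k-1$. Up to a common factor,
\[
F^k_{ij}=\theta(\xi-X+\lambda_{ji}+\hbar)\theta(\xi-Y),\qquad F^k_{ji}=\theta(\xi-X+\hbar)\theta(\xi-Y+\lambda_{ji}).
\]
The two components of $\Delta^k$ vanish by Equation \eqref{equ: three}, with $u=X-Y$ and with $(x,y)$ equal to $(Y-\xi,\lambda_{ij})$ and $(Y-\xi-\lambda_{ji},\lambda_{ji})$ respectively.

For the induction step, let $x,y$ be the two variables of level $k$ and put $\mu_i=\lambda_{k+1,i}$. All parameters are taken generic. Then
\begin{multline*}
F_{ij}^{k+1}(X,Y)=F_{ij}^k(x,y)\,\theta(x-X+\mu_i-\hbar\delta_{ij})\theta(y-Y+\mu_j)\\
\times\frac{\theta(y-X+\hbar)\theta(x-Y)}{\theta(y-x+\hbar)\theta(x-y)}+(x\leftrightarrow y).
\end{multline*}
It follows that $\Delta_{ij}^{k+1}$ has order $3$ in each of $X,Y$. Its norm is $x+y+Y+\mu_i-\hbar\delta_{ij}$ in $X$, and $x+y+X+\mu_j+\hbar$ in $Y$. It vanishes for $X=Y$, since $R(0;\lambda)=\theta(\hbar)P$. It vanishes at $(x,x+\hbar)$, since $F^{k+1}(x+\hbar,x)=0$. At the points $(x,y)$ and $(y,x)$ we have $F_{ij}^{k+1}=\theta(\mu_i-\hbar\delta_{ij})\theta(\mu_j)F_{ij}^k$, so $\Delta^{k+1}_{ij}(x,y)=0$ by induction. These three zeros give $\Delta^{k+1}_{ij}(x,Y)=0$ for all $Y$. By symmetry $\Delta^{k+1}_{ij}(y,Y)=0$. The zeros $X=x,y,Y$ now give $\Delta^{k+1}_{ij}=0$.
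\end{proof}

\subsection{Regular tuples.}
Let $q_1,\dots,q_N$ be theta-polynomials of degree $n$, and let $Q_k=\Wr(q_1,\dots,q_k)$. Call this tuple \emph{regular} if:
\begin{itemize}
\item[(R1)] $Q_1Q_2\cdots Q_N$ has only simple zeros;
\item[(R2)] $Q_k(z)$ and $Q_{k+1}(z+\hbar)$ have no common zero, for $k<N$;
\item[(R3)] $Q_k(z)$ and $Q_k(z+r\hbar)$ have no common zero, for $k\leq N$ and $0<r<N$.
\end{itemize}
For a regular tuple, choose representatives $\xi^k$ of the zeros of $Q_k$. Then $Q_k$ is proportional to $e^{\kappa_kz}p_k(z)$, where $p_k(z)=\prod_b\theta(z-\xi_b^k)$. Put $\kappa_0=0$, $p_0=1$ and $c_k=\kappa_k-\kappa_{k-1}$. The passage from exchange relations to eigenfunctions below follows the qKZB approach to the Bethe ansatz \cite{FTV}.

\begin{lem}\label{lem: Bethe}
Suppose that a regular tuple spans an admissible space $U$, and take $\xi^N=(z_1,\dots,z_L)$. Then $\psi=\exp(\sum_{r<N}c_r\lambda_{rN})\,\Omega$ satisfies $t_k(z)\psi=f_k^U(z)\psi$ for all $k$ and $z$. If $\psi\neq0$, it is a Bloch function. For $r<N$, its eigenvalues under $\Gamma_r^1,\Gamma_r^\tau$ are the two multipliers of $q_r$, up to non-zero constants depending only on $r,n,N,\tau,\hbar$.
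\end{lem}
\begin{proof}
Let $\widetilde\psi_I$ be the component $(i_2,\dots,i_L,i_1)$ of the function $\psi$ built from $(z_2,\dots,z_L,z_1)$. Put
\[
Z=R^{12}(z_1-z_2;\lambda+\hbar h^{(>2)})\cdots R^{1L}(z_1-z_L;\lambda).
\]
Since $R(0;\lambda)=\theta(\hbar)P$, we have $t_1(z_1)=\theta(\hbar)ZT_{h^{(1)}}$. Applying Lemma \ref{lem: exchange} $L-1$ times gives $\theta(\hbar)Z\widetilde\psi=\phi(z_1+\hbar)\psi$.

Let $i=i_1$. We compare $\psi_I(\lambda+\hbar\epsilon_i)$ with $\widetilde\psi_I(\lambda)$, filling by filling. The theta functions containing $\lambda$ are the same in both. The exponentials differ by the factor $e^{\hbar c_i}$; for $i=N$ this uses $e^{\hbar\kappa_N}=1$. Writing $u^k=u_1^k$, the remaining ratio is
\[
\prod_{m>1}\frac{S_{1m}}{S_{m1}}=\frac{p_{N-1}(z_1-\hbar)}{p_{N-1}(z_1)}\prod_{k=i}^{N-1}\left(-\frac{p_{k-1}(u^k-\hbar)\,p_k(u^k+\hbar)\,p_{k+1}(u^k)}{p_{k-1}(u^k)\,p_k(u^k-\hbar)\,p_{k+1}(u^k+\hbar)}\right).
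\]
By Equation \eqref{equ: BAE}, the $k$th bracket is $e^{\hbar(c_{k+1}-c_k)}$. As $e^{\hbar c_N}=e^{-\hbar\kappa_{N-1}}$, the total ratio is $Q_{N-1}(z_1-\hbar)/Q_{N-1}(z_1)$, whatever the word and the filling. Therefore, by Equation \eqref{equ: tableau},
\[
t_1(z_1)\psi=\phi(z_1+\hbar)\frac{Q_{N-1}(z_1-\hbar)}{Q_{N-1}(z_1)}\,\psi=f_1^U(z_1)\psi.
\]
By Equation \eqref{equ: YBE}, the operator in Lemma \ref{lem: exchange} intertwines the matrices $\CL(z)$ for the two orders of $z_l,z_{l+1}$. Any $z_l$ can be moved to the first place, so $t_1(z_l)\psi=f_1^U(z_l)\psi$ for all $l$. By (R3), $a$ is separated. Propositions \ref{prop: transfer}(iii) and \ref{prop: fusion} now give the first assertion.

Adding $1$ to $\lambda_r$ multiplies $\Omega$ by $(-1)^{n(N-1)}$. Adding $\tau$ multiplies each term of $\Omega_I$ by a constant times $e^{-2\pi\BI\Xi}$, where
\[
\Xi=\sum_{l:\,i_l<r}(\lambda^l_{r,i_l}+u_l^{r-1}-u_l^r)+\sum_{l:\,i_l=r}\ \sum_{k>r}(\lambda^l_{rk}+u_l^k-u_l^{k-1}).
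\]
For $k\neq r$, the sequence $l\mapsto\lambda^l_{rk}$ is a closed walk with steps $0,\pm\hbar$. Pairing its up and down steps gives $\sum_{i_l=k}\lambda^l_{rk}=\sum_{i_l=r}\lambda^l_{rk}+n\hbar$. So, up to a constant, the terms in $\lambda$ add up to $\sum_{i_l=r}(N\lambda_r^l-|\lambda^l|)$, and
\[
\Xi=\gamma_{rI}(\lambda)+|\xi^{r-1}|-|\xi^r|+\mathrm{const},\qquad|\xi^r|=\sum_b\xi_b^r.
\]
Thus $\psi$ is a Bloch function. For $r<N$ its eigenvalues are $e^{c_r}$ and $e^{c_r\tau+2\pi\BI(|\xi^r|-|\xi^{r-1}|)}$, up to constants. Again up to constants, these are the ratios of the multipliers of $Q_r$ to those of $Q_{r-1}$, and hence the multipliers of $q_r$.
\end{proof}

Call a regular tuple \emph{good} if $\Omega\neq0$ for some choice of $\xi^1,\dots,\xi^N$. The choice of $\xi^N$ is immaterial here. Permutations of the $z_l$ are covered by Lemma \ref{lem: exchange}. Translations by $\Lambda$ are covered by the fact that all terms of $\Omega_I$ have the same order and norm in $z_l$. A good tuple remains good when all the $q_i$ are multiplied by the same exponential.

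\begin{lem}\label{lem: dense}
Good tuples are dense among all $N$-tuples of theta-polynomials of degree $n$.
\end{lem}
\begin{proof}
Up to scalars, write $q_i=e^{d_iz}\vartheta_i(z)$ with $\vartheta_i(z)=\prod_b\theta(z-w_{ib})$. The parameters $(d_i,w_{ib})$ range over a vector space. Each of (R1)--(R3) fails on a closed analytic subset, since $\BC/\Lambda$ is compact. Fix generic $w_{ib}$, and note that
\[
Q_k(z)=e^{(d_1+\dots+d_k)z}\det\bigl(\rho_i^{\,j-1}\vartheta_i(z-(j-1)\hbar)\bigr)_{i,j=1}^k,\qquad\rho_i=e^{-\hbar d_i}.
\]
If all $\rho_{i+1}/\rho_i\to0$, the zeros of $Q_k$ tend to those of $\prod_{i\leq k}\vartheta_i(z-(k-i)\hbar)$, and (R1) holds near the limit. If all $\rho_{i+1}/\rho_i\to\infty$, they tend to those of $\prod_{i\leq k}\vartheta_i(z-(i-1)\hbar)$, and (R2)--(R3) hold near the limit. So the regular tuples form a connected dense open set. The choices of zeros form a covering of this set, on which $\Omega$ is holomorphic. It is therefore enough to find one good tuple.

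In the second limit we can number the zeros so that $\xi^k=(z_1,\dots,z_{kn})$ for all $k$. The denominators of $\Omega$ do not vanish there. Let $I$ be the weakly increasing word. Suppose that a filling has $u_m^{k+1}=z_m$ for all $m$, but not $u_l^k=z_l$ for all $l$. Then $u_l^k=z_m$ for some $l<m$, and $S_{lm}=0$. By descending induction on $k$, only the filling $u_l^k=z_l$ contributes to $\Omega_I$, and its contribution is non-zero. Hence the regular tuples near this limit are good.
\end{proof}

\subsection{The spectrum.}
We come to the first of our two main theorems. By Proposition \ref{prop: transfer}(i), any joint eigenvalue of $t_1,\dots,t_{N-1}$ on $\BV_L$ belongs to $\Theta$.

\begin{theorem}\label{thm: spectrum}
Let $a\in\BC^L$ be arbitrary. For $f\in\Theta$ the following are equivalent.
\begin{itemize}
\item[(i)] There is a non-zero $\psi\in\BV_L$ with $t_k(z)\psi=f_k(z)\psi$ for all $k$ and $z$.
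\item[(ii)] $f$ satisfies the fusion condition.
\item[(iii)] $f=f^U$ for an admissible space $U$.
\item[(iv)] There is an entire Bloch function $\psi\neq0$ with $t_k(z)\psi=f_k(z)\psi$ for all $k$ and $z$.
\end{itemize}
\end{theorem}
\begin{proof}
Assume (i). Equations \eqref{equ: fusion} and \eqref{equ: scalar fusion} give $s_m(z)\psi=g_m(z)\psi$. Evaluating at a generic $\lambda$ shows that $g_m$ is entire, which is (ii). Proposition \ref{prop: fusion} gives (ii)$\Rightarrow$(iii), and (iv)$\Rightarrow$(i) is trivial. It remains to deduce (iv) from (iii).

Let $\Bq$ be a basis of $U$. There are commuting invertible matrices $M_1,M_2$ with $\Bq(z+1)=M_1\Bq(z)$ and $e^{2\pi\BI nz}\Bq(z+\tau)=M_2\Bq(z)$. Fix a branch of the logarithm near the spectrum of $M_1$. Then
\[
\Bq(z)=e^{z\log M_1}\sum_{r\in\BZ}\mathbf c_re^{2\pi\BI rz},\qquad M_2\mathbf c_{r+n}=e^{2\pi\BI r\tau}e^{\tau\log M_1}\mathbf c_r.
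\]
By the Motzkin--Taussky theorem \cite{MT}, every commuting pair of complex matrices is a limit of simultaneously diagonalizable pairs. Replace $(M_1,M_2)$ in these formulas by such approximations, keeping $\mathbf c_0,\dots,\mathbf c_{n-1}$. The recursion gives uniform Gaussian decay of the $\mathbf c_r$. So we obtain entire vectors $\Bq_\nu\to\Bq$, locally uniformly. For large $\nu$, the components of $\Bq_\nu$ span a space $U_\nu$ with a basis of $N$ theta-polynomials of degree $n$. Their multipliers stay in a compact subset of $\BC^\times$. By Lemma \ref{lem: dense}, after a further small perturbation these bases are good tuples.

The Wronskian of $\Bq_\nu$ is a theta-polynomial of degree $L$, and it tends to $Ce^{\kappa z}\phi(z)$. By Hurwitz's theorem it can be written as $C_\nu e^{\kappa(\nu)z}\prod_l\theta(z+a_l^\nu)$, with $a^\nu\to a$, $\kappa(\nu)\to\kappa$ and $C_\nu\to C$. Multiply $\Bq_\nu$ by $e^{(\kappa-\kappa(\nu))z/N}$. Then $U_\nu$ is admissible for the inhomogeneities $a^\nu$, and $f^{U_\nu}\to f$ by Equation \eqref{equ: minors}.

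Lemma \ref{lem: Bethe} provides non-zero entire Bloch eigenfunctions $\psi_\nu$ for $a^\nu$, with eigenvalues $f^{U_\nu}$. Use the coordinates $(\lambda_{rN})_{r<N}$. Normalize $\psi_\nu$ to have maximum norm $1$ on a fixed compact fundamental domain of $\Lambda^{N-1}$. For $r<N$, the eigenvalues of $\Gamma_r^\omega$ on $\psi_\nu$ stay in a compact subset of $\BC^\times$. Hence the $\psi_\nu$ are uniformly bounded on every compact set. By Montel's theorem, a subsequence converges locally uniformly to an entire Bloch function $\psi$. Its maximum norm on the fundamental domain is $1$, so $\psi\neq0$. The eigenvalue equations pass to the limit by Proposition \ref{prop: transfer}(i).
\end{proof}

Combining the theorem with the end of Section \ref{s-Baxter}, we obtain the elliptic counterpart, for these chains, of the description of spectra in \cite{FH}.

\begin{cor}
Every joint eigenvalue of the transfer matrices is given by Equation \eqref{equ: tableau}, with $Q_0=1$, $Q_N=\phi$, and theta-polynomials $Q_k$ of degree $kn$ whose zeros satisfy Equation \eqref{equ: BAE}.
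\end{cor}

In many cases the spectrum is an explicit intersection of quadrics.

\begin{cor}
Suppose that $a_l-a_m+r\hbar\notin\Lambda$ for all $l,m$ and all integers $r\neq0$, as is the case for the homogeneous chain. Then $f\in\Theta$ is a joint eigenvalue if and only if the functions
\[
\frac{f_1(z)f_k(z-\hbar)-\phi(z-\hbar)f_{k+1}(z)}{\phi(z)},\qquad1\leq k<N,
\]
are entire.
\end{cor}
\begin{proof}
We use the notation in the proof of Proposition \ref{prop: fusion}. Each set $z_0+\hbar\BZ$ now contains at most one zero of $\phi$. The stated condition says that $C(z)C(z-\hbar)$ is holomorphic at the zeros of $\phi$. At any point, at most one factor of
\[
Y_m(z)=C(z-\hbar)\cdots C(z-m\hbar)\,\phi(z-m\hbar)\,(1,0,\dots,0)^{\mathsf T}
\]
is singular. If the condition holds, then the product of this factor with the next one is regular, so all $g_m$ are entire. Conversely, suppose that all $g_m$ are entire and $\phi(z_0)=0$. Near $z_0$, the matrix $C(z)C(z-\hbar)$ sends the holomorphic frame $(Y_j(z-\hbar))_{j=0}^{N-1}$ to the holomorphic vectors $Y_{j+2}(z+\hbar)$. So it is holomorphic.
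\end{proof}

\section{Baxter operators of finite order}\label{s-Q}

As in \cite{FZ,Z}, we continue $s_m$ analytically in $m$. We work with formal sums $\sum_{\beta\in\BP}F_\beta T_{\beta_0+\beta}$, where $\beta_0\in\BC^N$ is fixed and there is no condition on the support. Such sums can be multiplied on either side by elements of $\CD$ and by the $\Gamma_j^\omega$.

\begin{defi}
For $1\leq i\leq N$ and $u,v\in\BC$, the \emph{formal $Q$-operator} $\BS_i(u,v)$ has the entries
\[
\BS_i(u,v)_{IJ}=\sum_{\Bk}K_{IJ}(v;\lambda,\lambda+\hbar\Bk)\,T_{\Bk}.
\]
The sum is over the $\Bk\in\BC^N$ with $\hbar|\Bk|=u-v$ and $k_j\in b_j(I,J)+\BZ_{\geq0}$ for all $j\neq i$.
\end{defi}

\begin{rem}\label{rem: FZ}
Let $N=2$. Take $x=\nu_{21}$ and $\Bk=(\ell-j,j)$, with $\nu$ as in Lemma \ref{lem: weights}. Consider the matrix $L^\ell(u-\hbar;x)$ of the asymptotic representation $\mathcal W^\ell$ in \cite[\S2.4]{FZ}. Its entries on the $j$th basis vector are the $w_{pq}(u;\lambda,\nu)$, for $pq=11,12,21,22$, multiplied respectively by
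\[
\frac{\theta(x+(k_1+1)\hbar)}{\theta(\lambda_{21})},\quad\frac{\theta(x)\theta(k_1\hbar)}{\theta(\lambda_{21})\theta((k_2+1)\hbar)},\quad\frac{\theta(k_2\hbar)}{\theta((k_1+1)\hbar)},\quad\frac{\theta(x)}{\theta(x+k_1\hbar)}.
\]
Along the $L$ sites, each of $x$, $x+k_1\hbar$ and $k_2$ performs a closed walk. Pairing up and down steps, we find that these factors multiply to $G_J(\mu)/G_I(\lambda)$, where $G_I(\lambda)=\prod_{l:\,i_l=1}\theta(\lambda^l_{21})$. So, on functions of $\lambda_{21}$ and with $G=\mathrm{diag}(G_I)$, the operators of \cite[\S5]{FZ} are
\[
t_{\mathcal W^\ell}(v;1)=G^{-1}\BS_1(v+\ell\hbar,v)\,G,\qquad Q(z;1)=G^{-1}\BS_1(z,0)\,G.
\]
The formal parameter $p$ of \cite{FZ} only records the size of each shift, so nothing is lost by setting $p=1$.
\end{rem}

\begin{lem}\label{lem: formal}
$\BS_i(u,v)$ commutes with the $\Gamma_j^\omega$ and with all transfer matrices. With $c'=(-1)^Le^{\pi\BI(L-2n)\tau-\pi\BI L(n+1)\hbar}$, we have
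\begin{gather}
\BS_i(u+1,v)=(-1)^L\BS_i(u,v)\Gamma_i^1,\qquad\BS_i(u+\tau,v)=c'e^{-2\pi\BI nu}\BS_i(u,v)\Gamma_i^\tau,\label{equ: quasi}\\
\sum_{k=0}^N(-1)^kt_k(u)\,\BS_i(u+(1-k)\hbar,v)=0.\label{equ: TQ}
\end{gather}
\end{lem}
\begin{proof}
Equation \eqref{equ: quasi} and the commutation with the $\Gamma_j^\omega$ follow from Lemma \ref{lem: multipliers}. For the rest we use the following principle.
\begin{itemize}
\item[$(*)$] Let $X(u)=\sum_\beta F_\beta(u;\lambda)T_{\beta_0+u\epsilon_i/\hbar+\beta}$ have coefficients meromorphic in $(u,\lambda)$. Suppose that $X(u+\omega)$ is a scalar multiple of $X(u)\Gamma_i^\omega$ for $\omega=1,\tau$, the scalar being non-zero. If each $F_\beta$ vanishes at $u=u_0+m\hbar$ for all large $m$, then $X=0$.
\end{itemize}
Indeed, $F_\beta$ then vanishes for $u$ in the union of the corresponding sets $u_0+m\hbar+\Lambda$, and this union has an accumulation point.

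For fixed $\beta$ and large $m$, the coefficients of $T_{m\epsilon_i+\beta}$ in $\BS_i(v+m\hbar,v)$ and in $s_m(v)$ agree, by Equation \eqref{equ: kernel}. By Proposition \ref{prop: transfer}(iv), principle $(*)$ applies to $[t_k(z),\BS_i(u,v)]$. By Equation \eqref{equ: fusion}, it also applies to the left side of Equation \eqref{equ: TQ}, whose terms have the same quasi-periodicity because $t_k$ has type $k$.
\end{proof}

Fix $w\in\BC$ with $\phi(w)\phi(w+\hbar)\neq0$. We make $\CD$ a module over the commutative ring $\BM[y]=\BM[y_1,\dots,y_{N-1}]$. The field $\BM$ acts by left multiplication, and $y_r$ acts by right multiplication by $t_r(w)$.

\begin{lem}\label{lem: finite}
\begin{itemize}
\item[(i)] $\CD$ is a finitely generated $\BM[y]$-module.
\item[(ii)] Let $B$ be the value at $t_1(w),\dots,t_{N-1}(w)$ of a non-zero complex polynomial. For every total order on the group $\BP$, the operator $B$ has an invertible leading coefficient.
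\end{itemize}
\end{lem}
\begin{proof}
(i) Let $\|\beta\|$ be the Euclidean norm of the projection of $\beta$ to the hyperplane $|\lambda|=0$. Arrange the coordinates of $\beta\in\BP$ in decreasing order. For all but finitely many $\beta$, two consecutive ones differ by at least $2$. In that case let $A$ index the coordinates above this gap, and put $r=\#A$ and $\beta'=\beta-\epsilon_A$. The coordinates of $\beta'$ in $A$ are still strictly larger than the others. Hence $\|\beta'\|<\|\beta\|$, and $\|\beta'+\epsilon_{A'}\|<\|\beta\|$ for every $r$-subset $A'\neq A$. Since $C_A(w)$ is invertible, any $FT_\beta$ equals some $F'T_{\beta'}t_r(w)$ plus terms with shifts of smaller norm. Induction on the norm proves (i).

(ii) Renumber so that $\epsilon_1>\dots>\epsilon_N$. The leading shift of $\prod t_r(w)^{m_r}$ is $\sum m_r(\epsilon_1+\dots+\epsilon_r)$, and its coefficient is invertible. Distinct monomials have distinct leading shifts.
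\end{proof}

\begin{lem}\label{lem: constants}
Let $E$ be a non-zero $\BM$-subspace of a direct sum of copies of $\BM$. If $E$ is stable under the translations of $\lambda$ by all $\epsilon_j,\tau\epsilon_j,\hbar\epsilon_j$, then it contains a non-zero constant vector.
\end{lem}
\begin{proof}
Take a non-zero vector of $E$ with the fewest non-zero coordinates, one of them equal to $1$. By minimality it equals each of its translates. So its coordinates have periods $1,\tau,\hbar$ in every variable.
\end{proof}

The second main theorem rests on the fact that the kernel $K_{IJ}(v;\lambda,\mu)$ has finite rank. This reduces each $\BS_i$ to finitely many geometric series.

\begin{theorem}\label{thm: Q}
Let $a\in\BC^L$ be arbitrary. There are a non-zero complex polynomial $B$ in $t_1(w),\dots,t_{N-1}(w)$ and a finite set $\mathcal F\subset\BP$ such that the operators $\BQ_i(u,v)=B\,\BS_i(u,v)$ have the following properties, for all $i$ and all values of the arguments.
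\begin{itemize}
\item[(i)] $\BQ_i(u,v)$ involves only the shifts $T_{(u-v)\epsilon_i/\hbar+\beta}$ with $\beta\in\mathcal F$. In particular it acts on $\BV_L$.
\item[(ii)] $B\,s_m(v)=\sum_{i=1}^N\BQ_i(v+m\hbar,v)$ for all integers $m\geq L$.
\item[(iii)] The $\BQ_i(u,v)$ commute with each other, with the transfer matrices and with the $\Gamma_j^\omega$. They satisfy Equations \eqref{equ: quasi} and \eqref{equ: TQ}.
\item[(iv)] $\BQ_i(u,v)\BQ_i(u',v')=\BQ_i(u,v')\BQ_i(u',v)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) The function $K_{IJ}$ is entire in $\lambda$, and it is unchanged when $\lambda$ and $\mu$ are translated by the same multiple of $(1,\dots,1)$. By Lemma \ref{lem: multipliers}, its factors of automorphy under $\lambda\mapsto\lambda+\omega(\epsilon_j-\epsilon_k)$, for $\omega\in\Lambda$, do not depend on $v,\mu,J$. So its restriction to $|\lambda|=0$ is a section of a fixed line bundle on a compact torus. Let $(h_{I\alpha})_\alpha$ be a basis of the finite-dimensional space of such sections, viewed in $\BM$. For $|\mu|-|\lambda|=u-v$ we can write
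\[
K_{IJ}(v;\lambda,\mu)=\sum_\alpha h_{I\alpha}(\lambda)h'_\alpha(\mu),
\]
where $h'_\alpha\in\BM$ depends on $I,J,u,v$. With $b=(b_j(I,J))_j$ and $\ell=(u-v)/\hbar$, this gives
\begin{equation}\label{equ: rank}
\BS_i(u,v)_{IJ}=\sum_\alpha h_{I\alpha}\,\Sigma_i\,T_{b+(\ell-|b|)\epsilon_i}\,h'_\alpha,\qquad\Sigma_i=\prod_{j\neq i}\ \sum_{k\geq0}T_{k(\epsilon_j-\epsilon_i)}.
\end{equation}
Put $\Pi=\prod_{i\neq j}(1-T_{\epsilon_j-\epsilon_i})$, so that every $\Pi\Sigma_i$ is a finite sum. The ring $\CD_0$ of scalar difference operators is an iterated skew Laurent polynomial ring over $\BM$, hence a Noetherian domain. Finitely many non-zero left ideals of $\CD_0$ therefore have a non-zero intersection. Choose $\Delta\neq0$ in $\bigcap_{I,\alpha}\CD_0\Pi h_{I\alpha}^{-1}$.

Let $\CI$ be the set of $X\in\CD$ for which all the $X\BS_i(u,v)$ satisfy (i), with a finite set depending only on $X$. It is a left ideal, and $\Delta\in\CI$ by Equation \eqref{equ: rank}. By Lemma \ref{lem: formal}, $\CI$ is an $\BM[y]$-submodule and is stable under conjugation by the $\Gamma_j^\omega$.

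We claim that $\CD/\CI$ is a torsion $\BM[y]$-module. Let $\CD_{\leq e}$ consist of the operators whose shifts satisfy $-e\leq\beta_j-\beta_N\leq e$ for all $j$. Its dimension over $\BM$ is a constant times $(2e+1)^{N-1}$. If $\Delta\in\CD_{\leq e_0}$, then right multiplication by $\Delta$ embeds $\CD_{\leq e-e_0}$ in $\CD_{\leq e}\cap\CI$. So the image of $\CD_{\leq e}$ in $\CD/\CI$ has dimension $O(e^{N-2})$. On the other hand, there are $\binom{e+N-1}{N-1}$ monomials in $y$ of degree at most $e$, and they map $\CD_{\leq e_1}$ to $\CD_{\leq e_1+e}$. For large $e$, their values on a given element of $\CD/\CI$ are thus linearly dependent. This proves the claim.

By Lemma \ref{lem: finite}(i), the annihilator of $\CD/\CI$ in $\BM[y]$ is non-zero. It is stable under translation of the coefficients by $\hbar\epsilon_j$, as one sees by multiplying on the left by $T_{\epsilon_j}$. It is stable under translation by $\epsilon_j$ and $\tau\epsilon_j$, as one sees by conjugating by $\Gamma_j^1$ and $\Gamma_j^\tau$. By Lemma \ref{lem: constants}, it contains a non-zero polynomial with constant coefficients. Applying this polynomial to $1\in\CD$ gives the required $B\in\CI$.

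(ii) Let $m\geq L$, so that $m\geq|b|$ for all $I,J$. Put $X=s_m(v)-\sum_i\BS_i(v+m\hbar,v)$. For $d\geq0$, the sum of all monomials of degree $d$ in $x_1,\dots,x_N$ equals $\sum_ix_i^d\prod_{j\neq i}(1-x_j/x_i)^{-1}$. Apply this with $x_j=T_{\epsilon_j}$ and $d=m-|b|$, after clearing denominators by $\Pi$. Equations \eqref{equ: kernel} and \eqref{equ: rank} then give $\Delta X=0$. By (i), $XB=BX$ lies in $\CD$. Since $\Delta XB=0$ and $\CD_0$ is a domain, $BX=0$.

(iii) In view of Lemma \ref{lem: formal}, only the mutual commutativity needs a proof. By (ii),
\[
\sum_j[\BQ_i(u,v),\BQ_j(v'+m\hbar,v')]=0\qquad\text{for }m\geq L.
\]
By (i), the $N$ summands involve disjoint sets of shifts when $m$ is large. So each of them vanishes. Principle $(*)$ gives $[\BQ_i(u,v),\BQ_j(u',v')]=0$ for all $u'$.

(iv) Let $X(u)$ be the difference of the two sides, written as in $(*)$. It solves Equation \eqref{equ: TQ}, and $X(u')=0$. By analyticity in $u'$, we may assume that $\phi$ has no zero in $u'+\hbar\BZ$. Order $\BP$ so that $\epsilon_i>\epsilon_j$ for all $j\neq i$. Suppose that $X$ does not vanish on $u'+\hbar\BZ$. Let $\beta$ be the largest of the finitely many indices for which $F_\beta$ does not vanish there. We have $\epsilon_A<(\#A)\epsilon_i$ unless $A$ is empty or $A=\{i\}$. The leading term of Equation \eqref{equ: TQ} is therefore
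\[
\phi(u)F_\beta(u+\hbar;\lambda)=C_{\{i\}}(u)F_\beta(u;\lambda+\hbar\epsilon_i),\qquad u\in u'+\hbar\BZ.
\]
Both $\phi(u)$ and $C_{\{i\}}(u)$ are invertible, and $F_\beta(u';\lambda)=0$. So $F_\beta$ vanishes on $u'+\hbar\BZ$, a contradiction. Thus $X$ vanishes on $u'+\hbar\BZ$, and $X=0$ by $(*)$.
\end{proof}

\begin{rem}
By Lemma \ref{lem: finite}(ii), no information is lost in multiplying by $B$: the series $\BS_i$ is the expansion of $B^{-1}\BQ_i$. For $N=2$, Remark \ref{rem: FZ} identifies part (iv) with the relation in \cite[Theorem 5.6(i)]{FZ}, now between operators of finite order. Equation \eqref{equ: quasi} extends \cite[Theorem 5.6(ii)]{FZ} to all inhomogeneities. Part (i) is the elliptic counterpart of the rationality in $p$ of the Yangian $Q$-operator in \cite[Appendix]{FZ}.
\end{rem}

Finally, we show that the eigenvalues of the $\BQ_i$ produce admissible spaces.

\begin{cor}\label{cor: eigenvalues Q}
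Every joint eigenvalue $f$ has an eigenfunction $\psi\in\BV_L$ which is also an eigenfunction of all the $\BQ_i(u,v)$. The eigenvalue of $\BQ_i(u,v)$ has the form $q_i(u)\widetilde q_i(v)$, where $q_i$ is zero or a theta-polynomial of degree $n$ solving Equation \eqref{equ: Baxter}. If $B\psi\neq0$, then $q_1,\dots,q_N$ span an admissible space $U$ with $f^U=f$. This last case occurs for all $f$ in a non-empty Zariski open subset of the spectrum.
\end{cor}
\begin{proof}
By Theorem \ref{thm: spectrum}, there is a Bloch eigenfunction with eigenvalue $f$. Let $H$ be the space of all $\psi\in\BV_L$ with the same eigenvalues as this one under the $t_k(z)$ and the $\Gamma_j^\omega$. By Lemma \ref{lem: finite}(i), the $\BM$-linear maps $\CD\to\BV_L$, $X\mapsto X\psi$, for $\psi\in H$, span a finite-dimensional $\BM$-space. The space of $\BM$-linear relations among finitely many of these maps is stable under the translations in Lemma \ref{lem: constants}. So an $\BM$-linear relation yields a $\BC$-linear one, and $\dim_{\BC}H<\infty$. The commuting operators $\BQ_i(u,v)$ preserve $H$, and hence have a common eigenvector $\psi\in H$.

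The function $\BQ_i(u,v)\psi$ is meromorphic in $(u,\lambda)$, with no pole along any hyperplane $u=\mathrm{const}$. So the eigenvalue is entire in $u$. It factorizes by Theorem \ref{thm: Q}(iv). Equations \eqref{equ: quasi} and \eqref{equ: TQ} give the stated properties of $q_i$.

Suppose that $B\psi\neq0$. By Theorem \ref{thm: Q}(ii), for large $m$ the vector $Y_m(z)$ of Section \ref{s-Baxter} is a linear combination of the $N$ vectors $(q_i(z-j\hbar))_{j=0}^{N-1}$. For generic $z$, any $N$ consecutive $Y_m(z)$ are independent. So $W=\Wr(q_1,\dots,q_N)$ is non-zero. By Equation \eqref{equ: Baxter}, $W/\phi$ is $\hbar$-periodic, so the span is admissible.

By Theorem \ref{thm: spectrum}, the spectrum is the zero set in $\Theta$ of the polar coefficients of the $g_m$, which are polynomial functions of $f$. Substituting the commuting operators $t_k$ for the $f_k$ defines a homomorphism $\BC[\Theta]\to\CD$. It kills these polynomials, because the $s_m$ are entire. If the polynomial defining $B$ vanished on the whole spectrum, then $B$ would be nilpotent by the Nullstellensatz. This contradicts Lemma \ref{lem: finite}(ii).
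\end{proof}

By Equation \eqref{equ: quasi}, the sum of the zeros of a non-zero $q_i$ is determined by the eigenvalues of $\Gamma_i^1$ and $\Gamma_i^\tau$ on $\psi$. This is the form taken here by the sum rule of \cite[Remark 5.9]{FZ}.

\section{Further discussions}\label{s-further}

Theorem \ref{thm: spectrum} describes the spectrum as a set. We have not computed the dimensions of the eigenspaces. Nor have we identified the algebra of transfer matrices with the coordinate ring of a scheme of admissible spaces, as is done for Yangians in \cite{MTV}.

The proof of Theorem \ref{thm: Q} does not give a minimal denominator $B$. On the locus $B=0$, the eigenvalues of the $\BQ_i$ may fail to span an admissible space, although Theorem \ref{thm: spectrum} still provides one there.

The implication (i)$\Rightarrow$(iii) of Theorem \ref{thm: spectrum} applies to eigenfunctions with values in any submodule of a tensor product of vector representations, since the inhomogeneities are unrestricted. We have not determined which admissible spaces belong to a given submodule. Lie algebras of other types, torsion values of $\hbar$, and the vertex models considered in \cite{JLMT} are not covered.

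\end{document}
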